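\documentclass[11pt,leqno,a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Capp}{Cap}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm0}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Vertices and sources for the dihedral $2$-groups]{The vertices and sources of the indecomposable modules of the dihedral $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine a vertex and a source of every indecomposable module of every dihedral $2$-group in characteristic $2$, in terms of the string or band attached to the module by Bondarenko and Ringel. The main step is a closed formula for induction from a dihedral subgroup of index two, valid for all string and band modules and including their parameters. The vertices were previously known for groups of order at most $8$, and an induction formula for strings had been conjectured. As an application we describe the trivial source modules of the nilpotent blocks with dihedral defect groups.
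\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $2$ and let
$$D=\langle x,y\mid x^2=y^2=(xy)^{2q}=1\rangle$$
be the dihedral group of order $4q$, where $q\geq 1$ is a power of $2$. The aim of this article is to read off a vertex and a source of an arbitrary indecomposable $kD$-module from the word which describes it in the classification of Bondarenko \cite{Bo} and Ringel \cite{Ri}.

For blocks with cyclic defect groups, the modules with a given vertex were located by Bessenrodt \cite{Be}, and those with trivial source were classified by Hiss and Lassueur \cite{HL}. The latter authors reduce to a nilpotent block, where they must identify a module induced from a subgroup of the defect group \cite[\S4.4]{HL}. Over a cyclic group the dimension suffices for this. For dihedral groups this step has been missing. Their modules have been known since 1975, but the classification uses the elements $X=x-1$ and $Y=y-1$, and induction does not respect the resulting bases.

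To state our results we need some notation; details are given in Sections~\ref{sec:quoted} and~\ref{sec:doubles}. A \emph{line} $L$ is a path whose edges are oriented and labelled alternately $X$ and $Y$. A finite line defines a string module $M(L)$. An infinite periodic line defines band modules $M(L,\lambda,n)$, where $\lambda\in k^\times$ and $n\geq1$.

Walk along $L$ from a node $v$. Record $+1$ for an edge pointing in the direction of travel, $-1$ for an edge pointing against it, and $0$ once the line has ended. This gives a sequence $r(v)$ to the right and a sequence $l(v)$ to the left, which we compare lexicographically. We call $v$ a \emph{centre} if $r(v)=l(v)$. The \emph{double} $\wt L$ is obtained by relabelling all edges of $L$ with $X$, and replacing each node $v$ by a $Y$-edge. This edge points to the right if $r(v)\geq l(v)$ and to the left otherwise.

We regard a module of $\langle x,yxy\rangle$ as a string or band module with respect to these two generators, and write $\Ind$ for induction to $D$. Our first main result is the following.

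\begin{thm0}[Theorem~\ref{thm:A}]\
\begin{enumerate}
\item[\rm(a)] If $L$ is finite, then $\Ind M(L)\cong M(\wt L)$.
\item[\rm(b)] If $L$ is periodic without centres, then $\Ind M(L,\lambda,n)\cong M(\wt L,\lambda,n)$, unless some translation of $L$ of odd length preserves the orientations. In that case $\Ind M(L,\lambda,n)\cong M(\wt L,\sqrt\lambda,2n)$.
\item[\rm(c)] If $L$ is periodic with centres and $\lambda\neq1$, then $\Ind M(L,\lambda,n)\cong M(\wt L,\lambda+\lambda^{-1},n)$.
\item[\rm(d)] If $L$ is periodic with centres, then $\Ind M(L,1,n)\cong M(L^{(n)},1,1)$. Here $L^{(n)}$ arises from $\wt L$ by orienting the edges at the centres in groups of $n$, alternately to the right and to the left.
\end{enumerate}
\end{thm0}

Our second main result, Theorem~\ref{thm:B}, gives the vertices and sources. Apart from an explicit list of modules induced from $\langle xy\rangle$, one undoes the doubling as often as possible. If this can be done $j$ times, then the vertex has index $2^j$ and the remaining word is a source. Corollary~\ref{cor:blocks} gives the consequences for blocks.

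The closest earlier work is that of Zhou \cite{Zh}. He computed the vertices of all indecomposable modules for $|D|=8$. For larger groups he conjectured a formula for the induction of string modules and verified special cases. Part~(a) solves the problem addressed by that conjecture, and we claim no priority for the shape of the rule in this case. The device of orienting a letter by comparing the words on its two sides also occurs in Crawley-Boevey's work on clans \cite{CB2}. For tame blocks, Erdmann's book \cite{Er} is the standard reference, B\"ohmler \cite{Boe} treats trivial source characters for Klein four defect groups, and the source algebras of dihedral blocks of maximal defect are classified in \cite{KLTY}.

Our results are complete for dihedral $2$-groups and determine the vertices in all nilpotent blocks with dihedral defect groups. In a non-nilpotent block they apply after restriction to the defect group or after Green correspondence. We do not obtain the vertex directly from a string for the basic algebra of such a block.

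Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:quoted} collects the facts we need on string and band modules. Section~\ref{sec:doubles} contains the main steps: we count homomorphisms between doubles, show that doubles are induced, and compute the band parameters by a deformation argument. The two main theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
To treat all values of $q$ at once, we work with the infinite dihedral group $\Gamma=\langle x,y\mid x^2=y^2=1\rangle$ and with
$$\Lambda:=k\Gamma=k\langle X,Y\rangle/(X^2,Y^2).$$
Apart from the auxiliary modules attached to infinite lines, modules are finite-dimensional. The element $X+Y=x+y$ is normal in $\Lambda$, and $xy-1=(X+Y)y$. Hence the nilpotent $\Lambda$-modules are exactly those inflated from some dihedral $2$-group. We write $[a,b]=ab+ba$.

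The subgroups of index $2$ of $\Gamma$ are
$$\Gamma_x=\langle x,yxy\rangle,\qquad \Gamma_y=\langle xyx,y\rangle,\qquad C=\langle xy\rangle.$$
We identify $\Gamma_x$ and $\Gamma_y$ with $\Gamma$ by means of the displayed generators. In this way $\Ind:=\Ind_{\Gamma_x}^{\Gamma}$ and $\Res:=\Res^{\Gamma}_{\Gamma_x}$ become functors on $\Lambda$-modules. The conjugate $N^y$ of a $k\Gamma_x$-module $N$ is obtained by interchanging $X$ and $Y$.

\subsection{Induction}
We have $\Ind N\cong\Ind N^y$ and $\Res\Ind N\cong N\oplus N^y$, so that
\begin{equation}\label{eq:frob}
\Hom(\Ind N_1,\Ind N_2)\cong\Hom(N_1,N_2\oplus N_2^y).
\end{equation}
By Green's theorem \cite{Gr}, induction between finite $2$-groups preserves indecomposability. Consequently an indecomposable module of a finite $2$-group is projective relative to a subgroup if and only if it is induced from it.

\begin{lem}\label{lem:E}
Let $M$ be a $\Lambda$-module with a $k$-linear endomorphism $E$ such that $[E,X]=0$ and $[E,Y]=1+Y$. Then $M$ is induced from $\Gamma_x$.
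\end{lem}

\begin{proof}
We have $Ex=xE$ and $Ey=y(E+1)$. So $x$ preserves each generalised eigenspace $M_\theta$ of $E$, and $yM_\theta=M_{\theta+1}$. Let $N$ be the sum of the $M_\theta$, with $\theta$ running through a transversal of $\mathbb F_2$ in $k$. Then $N$ is $\Gamma_x$-stable and $M=N\oplus yN$.
\end{proof}

\section{String and band modules: quoted results}\label{sec:quoted}

\subsection{Lines}
The nodes of a line $L$ form a finite interval of $\IZ$ or all of $\IZ$. The $\Lambda$-module $M(L)$ has the nodes as a basis. The element $X$ maps the tail of each $X$-edge to its head and kills all other nodes, and likewise for $Y$. We write $L^y$ for $L$ with the two labels interchanged.

Infinite lines are always assumed periodic, and $\tau$ denotes the shortest translation to the right which preserves labels and orientations. We put
$$M(L,\lambda,n):=M(L)/(\tau-\lambda)^nM(L).$$
Unless stated otherwise, a periodic line has edges pointing in both directions.

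By \cite{Bo,Ri}, the indecomposable nilpotent $\Lambda$-modules are the \emph{string modules} $M(L)$ with $L$ finite and the \emph{band modules} $M(L,\lambda,n)$. The only isomorphisms between them come from isomorphisms of lines, a reflection replacing $\lambda$ by $\lambda^{-1}$. The band modules are those indecomposables which are free over both $\langle x\rangle$ and $\langle y\rangle$.

For $n\geq1$ put $R_n:=\Lambda/(X+Y)^n\Lambda$. This is the module induced from the Jordan block $J_n=kC/(xy-1)^n$. The element $(X+Y)^n$ is the sum of the two alternating words of length $n$. Hence $R_n\cong M(Z_n,1,1)$, where the edges of $Z_n$ point to the right and to the left in alternate groups of $n$.

\subsection{Homomorphisms}\label{ssec:homs}
Let $K$ be a finite line and $L$ any line. An \emph{overlap} of $K$ with $L$ is an identification of a segment of $K$ with a segment of $L$ which respects labels and orientations and cannot be extended. The segments may be single nodes. Every pair of nodes lies in exactly one overlap.

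At either end of an overlap, let $s_1,s_2\in\{+1,0,-1\}$ be the signs recorded on walking outwards in $K$ and in $L$, respectively. Then $s_1\neq s_2$ or $s_1=s_2=0$. The end is \emph{good} if $s_1\geq s_2$, and the overlap is \emph{good} if both its ends are. The following facts are due to Crawley-Boevey \cite{CB1} and Krause \cite{Kr}.
\begin{itemize}
\item[(H1)] If $L$ is finite, the good overlaps give a basis of $\Hom(M(K),M(L))$. The map attached to an overlap identifies the two segments and kills all other nodes.
\item[(H2)] If $L$ is periodic, $\dim\Hom(M(K),M(L,\lambda,n))$ is $n$ times the number of $\langle\tau\rangle$-orbits of good overlaps.
\item[(H3)] We have $\dim\Hom(M(L,\lambda,1),M(L',\lambda',n))=n\,c(L,L')+\delta$. Here $c(L,L')$ depends only on the lines, $\delta=1$ if $M(L,\lambda,1)\cong M(L',\lambda',1)$, and $\delta=0$ otherwise.
\end{itemize}

\begin{lem}\label{lem:profile}
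Let $N$ and $N'$ be band modules with lines $L$ and $L'$. Assume that
$$\dim\Hom(M(K),N\oplus N^y)=\dim\Hom(M(K),N'\oplus N'^y)$$
for all finite lines $K$. Then $L'$ is isomorphic to $L$ or to $L^y$.
\end{lem}

\begin{proof}
Let $s_K(N)$ be the number of $\langle\tau\rangle$-orbits of embeddings of $K$ into $L$ whose two adjacent edges point inwards, multiplied by the multiplicity $n$ of $N$. By (H2), $\dim\Hom(M(K),N)$ is the sum of the $s_{K'}(N)$, where $K'$ runs over the segments of $K$ to which no adjacent edge points. One of these segments is $K$ itself. Induction on the length of $K$ gives
$$s_K(N)+s_K(N^y)=s_K(N')+s_K(N'^y).$$
As $L$ has edges in both directions, it has arbitrarily long segments $K$ with $s_K(N)>0$. These occur in $L'$ or in $L'^y$, and the claim follows by periodicity.
\end{proof}

\subsection{Parameters in families}
One period of a periodic line $L$ defines a linear relation $\rho$ on any $\Lambda$-module $V$, by composing the corresponding relations $X^{\pm1}$ and $Y^{\pm1}$. For large $m$, the relation $\rho$ induces an automorphism $\varphi_L(V)$ of $\rho^m(V)/\rho^m(0)$. By \cite{Ri} this construction is additive. With the appropriate reading direction it sends $M(L,\lambda,n)$ to a Jordan block of size $n$ with eigenvalue $\lambda$. It gives the zero space on band modules whose line is not isomorphic to $L$.

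\begin{lem}\label{lem:regular}
Let $(V_s)$ be an algebraic family of $\Lambda$-modules over a reduced variety. Assume that each $V_s$ is a direct sum of band modules whose lines and multiplicities do not depend on $s$. Then the coefficients of the characteristic polynomial of $\varphi_L(V_s)$ are regular functions of $s$.
\end{lem}

\begin{proof}
The spaces $\rho^m(V_s)$ and $\rho^m(0)$ are formed by successive images and preimages under $X$ and $Y$. In the standard basis of a band module one sees that all these spaces have dimensions independent of the parameter. The same holds for the space of chains of vectors which defines $\rho$ on $\rho^m(V_s)$. These spaces therefore form vector bundles, and $\varphi_L(V_s)$ is an automorphism of the quotient bundle.
\end{proof}

\section{Doubles}\label{sec:doubles}

\subsection{Definition}\label{ssec:def}
Let $L$ be a line. Replace each node $v$ by two nodes $v^X$ and $v^Y$, joined by a $Y$-edge $e_v$. Attach the former $X$-edge at $v$ to $v^X$ and the former $Y$-edge to $v^Y$. These edges keep their orientations and are now all labelled $X$.

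We call the result \emph{a double} of $L$ if $e_v$ points to the right whenever $r(v)>l(v)$ and to the left whenever $r(v)<l(v)$. At the centres any orientation is allowed. The lines $\wt L$ and $L^{(n)}$ of the introduction are doubles.

Put $v^X=1\otimes v$ and $v^Y=y\otimes v$. Then $\Ind M(L)$ has the following description:
\begin{equation}\label{eq:swap}
\text{$X$ acts as on a double, and $y$ interchanges the two ends of each $e_v$.}
\end{equation}

A node is a centre if and only if the reflection in it preserves the orientations. A finite line has at most one centre, and its doubles are all isomorphic.

Let $L$ be periodic. We write $\wt\tau$ for the translation of $\wt L$ induced by $\tau$. Let $\sigma$ be the shortest translation of $L$ preserving the orientations, but not necessarily the labels. If $\sigma$ has even length, then $\tau=\sigma$ and $\wt\tau$ is the shortest period of $\wt L$. Otherwise $\tau=\sigma^2$, and $\wt\tau$ is the square of the shortest period. Thus the module
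\begin{equation}\label{eq:cand}
M_{\mu,n}:=M(\wt L)/(\wt\tau-\mu)^nM(\wt L)\qquad(\mu\in k^\times)
\end{equation}
is $M(\wt L,\mu,n)$ in the first case and $M(\wt L,\sqrt\mu,2n)$ in the second.

Suppose that $L$ has a centre. Composing the reflection in it with $\sigma$ gives another reflection which preserves the orientations. Such a reflection cannot fix the midpoint of an edge. Hence $\sigma=\tau$ has even length $2d$, and the centres form an arithmetic progression with difference $d$. The shortest period of $L^{(n)}$ is $\wt\tau^{\,n}$. Moreover
\begin{equation}\label{eq:inv}
M(L,\lambda,n)^y\cong M(L,\lambda^{-1},n).
\end{equation}

\subsection{Counting homomorphisms}
Let $K$ be a finite line, let $L$ be any line, and choose doubles $K'$ and $L'$. An overlap $O$ of $K$ with $L$ or with $L^y$ identifies a segment of $K'$ with a segment of $L'$, except that corresponding $Y$-edges may be oriented differently. We call such a pair of edges a \emph{cut}. The cuts divide the segment into overlaps of $K'$ with $L'$, the \emph{pieces} of $O$. Every overlap of $K'$ with $L'$ is a piece of exactly one $O$.

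\begin{lem}\label{lem:count}
If $O$ is good, then exactly one of its pieces is good. Otherwise none is.
\end{lem}

\begin{proof}
Draw the two lines so that $O$ is the identity on a horizontal segment. The two outer ends of the pieces carry the same signs as the ends of $O$. Each cut is a good end for exactly one of its two adjacent pieces. At each cut draw an arrow pointing to that piece. At each end of $O$ draw an arrow pointing inwards if the end is good, and outwards if it is not. The good pieces are then those lying between arrows $\rightarrow$ and $\leftarrow$, in this order.

Consider a cut at a node of $O$ having $p$ edges of $O$ to its left and $p'$ to its right. Let $l_1,r_1$ and $l_2,r_2$ be the sequences of this node in $K$ and in $L$. By symmetry we may assume that the arrow at the cut points to the left. This means that the $Y$-edge points to the right in $K'$ and to the left in $L'$, so that
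$$r_1\geq l_1\qquad\text{and}\qquad l_2\geq r_2.$$
Put $m=\min(p,p')$. The first $m$ terms of $l_1$ and $l_2$ agree, and so do those of $r_1$ and $r_2$. By the two inequalities, all four sequences agree in their first $m$ terms. The inequalities therefore hold for the terms in position $m+1$.

Let $(s_1,s_2)$ and $(s_1',s_2')$ be the signs at the left and right ends of $O$.
\begin{itemize}
\item If $p<p'$, then $r_1$ and $r_2$ have a common term $c\neq0$ in position $m+1$, and $s_1\leq c\leq s_2$. Hence $s_1<s_2$, and the arrow at the left end points to the left.
\item If $p>p'$, we get $s_1'\geq c\geq s_2'$ in the same way. So the arrow at the right end points to the left.
\item If $p=p'$, then $s_1'\geq s_1$ and $s_2\geq s_2'$. So if the left end is good, the right end is good too. Hence at least one of the two end arrows points to the left.
\end{itemize}
Thus the arrow at a cut agrees with the arrow at the nearer end. At the midpoint it agrees with at least one of the end arrows. Read from left to right, the arrows therefore change direction at most once. A pair $\rightarrow\leftarrow$ occurs if and only if both end arrows point inwards, and then it occurs once.
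\end{proof}

Together with (H1) and (H2), this gives the following.

\begin{cor}\label{cor:count}
Let $K$ be a finite line. Let $(N,M)$ be one of the pairs
$$\big(M(L),\,M(\wt L)\big),\qquad \big(M(L,1,n),\,M_{\mu,n}\big),\qquad \big(M(L,1,n),\,M(L^{(n)},1,1)\big),$$
where $L$ is respectively finite, periodic, or periodic with centres. Then
$$\dim\Hom(M(\wt K),M)=\dim\Hom(M(K),N\oplus N^y).$$
\end{cor}

\subsection{A deformation, and the case of strings}\label{ssec:deform}
Let $t\in k$. To \emph{deform} a $Y$-edge with tail $u$ and head $u'$ means to redefine $Y$ on these two nodes by
$$Yu=u'+tu,\qquad Yu'=tu'+t^2u.$$
We still have $Y^2=0$. For $t=0$ nothing changes, and for $t=1$ the element $y$ interchanges $u$ and $u'$.

For $t\neq0$, the \emph{$t$-twist} of a module is obtained by replacing the operator $Y$ by $tY$. Let $V_t$ arise from the module of a line by deforming some set of $Y$-edges. Then $V_t$ is isomorphic to the $t$-twist of $V_1$. Indeed, multiply each node $w$ by $t^{h(w)}$, where $h$ is constant along $X$-edges and increases by $1$ from the tail to the head of each $Y$-edge. On a periodic line this rescaling multiplies the translation by a power of $t$. The same argument shows that twisting fixes each string module up to isomorphism, and changes only the parameter of a band module.

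\begin{prop}\label{prop:strings}
If $L$ is finite, then $\Ind M(L)\cong M(\wt L)$.
\end{prop}

\begin{proof}
Let $V_t$ be obtained by deforming all $Y$-edges of $\wt L$. Then $V_0=M(\wt L)$, and $V_1=\Ind M(L)$ by \eqref{eq:swap}. The module $V_1$ is indecomposable by Green's theorem. It is not free over $\langle x\rangle$, so it is a string module. Hence $V_t\cong V_1$ for all $t\neq0$, and $V_0$ lies in the closure of the orbit of $V_1$ in the module variety.

By Corollary~\ref{cor:count} and \eqref{eq:frob} we have $\dim\End(V_0)=\dim\End(V_1)$. The two orbits thus have the same dimension, and so they coincide.
\end{proof}

\subsection{Periodic lines with centres}\label{ssec:fold}
Let $L$ be periodic with centres. Removing the edges at the centres cuts a double $L'$ into segments. The reflections in the centres identify each of them with a single finite line $S$. Let $\pi$ and $\pi'$ be the projections of $M(S)$ onto its two end nodes. For any $\Lambda$-module $U$, let $F(U)$ be the space $U\otimes M(S)$ on which $X$ and $Y$ act as
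$$1\otimes X\qquad\text{and}\qquad 1\otimes Y+X\otimes\pi+Y\otimes\pi'.$$
This defines an exact functor $F$. We have $M(L')=F(M(Z))$, where $Z$ is the line whose nodes are the segments and whose edges are the edges at the centres.

For $L'=\wt L$ the line $Z$ is the line $Z_\infty$ all of whose edges point to the right. For $L'=L^{(n)}$ it is $Z_n$. Therefore
\begin{equation}\label{eq:fold}
M_{\mu,n}\cong F(M(Z_\infty,\mu,n))\qquad\text{and}\qquad M(L^{(n)},1,1)\cong F(R_n).
\end{equation}

\subsection{Doubles of periodic lines are induced}

\begin{prop}\label{prop:induced}
Let $L$ be periodic. Let $M=M_{\mu,n}$ or, if $L$ has centres, $M=M(L^{(n)},1,1)$. Then $M\cong\Ind M(L,\lambda,n)$ for some $\lambda\in k^\times$.
\end{prop}

\begin{proof}
We first construct an operator $E$ as in Lemma~\ref{lem:E}. Let $L'$ be the double in question. Let $E_0$ act as $0$ on the nodes $v^X$ and as $1$ on the nodes $v^Y$. Then $[E_0,X]=0$ and $[E_0,Y]=Y$. It remains to find $\Psi$ with $[\Psi,X]=0$ and $[\Psi,Y]=1$.

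Let $v$ be a node of $L$ which is not a centre, say with $r(v)>l(v)$. Let $u_0$ be the tail and $u_0'$ the head of $e_v$. Walk away from $e_v$ on both sides at once, for as long as the signs agree. This gives nodes $u_0,\dots,u_j$ on the left and $u_0',\dots,u_j'$ on the right. We claim that the next sign is $+1$ on the right and $-1$ on the left.

If the next edges are $X$-edges, this is the inequality $r(v)>l(v)$. Otherwise they are $e_{v+i}$ and $e_{v-i}$, where the first $i$ terms of $r(v)$ and $l(v)$ agree. Deleting these terms shows that $r(v+i)>l(v-i)$. The sequences $r(v-i)$ and $l(v+i)$ consist of a common prefix followed by $r(v)$ and $l(v)$, respectively. So $r(v-i)>l(v+i)$. If the claim failed, both edges would point to the left, and we would obtain the contradiction
$$r(v+i)>l(v-i)\geq r(v-i)>l(v+i)\geq r(v+i).$$

Define $\Psi_v$ on $M(L')$ by $u_i'\mapsto u_i$ for $0\leq i\leq j$, and by zero on all other nodes. By the claim, $\Psi_v$ is the map of a good overlap for the line with $e_v$ removed. Hence $[\Psi_v,X]=0$, and $[\Psi_v,Y]$ is the projection onto $ku_0+ku_0'$. By periodicity $j$ is bounded. The sum of the $\Psi_v$ over all non-centres is therefore well defined. It commutes with the period of $L'$ and so acts on $M$. If $L$ has no centres, this sum is the required $\Psi$.

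If $L$ has centres, write $M=F(U)$ as in \eqref{eq:fold}. There is an operator $\Psi_U$ on $U$ with $[\Psi_U,X]=[\Psi_U,Y]=1$. For $U=M(Z_\infty,\mu,n)$ take the shift by one node to the left. For $U=R_n$ take the derivation of $\Lambda$ with $X\mapsto1$ and $Y\mapsto1$, which kills $X+Y$. The operator $\Psi_U\otimes1$ commutes with $X$. Its commutator with $Y$ is $1\otimes(\pi+\pi')$, the projection onto the edges at the centres. Adding it to the sum of the $\Psi_v$ gives $\Psi$.

By Lemma~\ref{lem:E}, applied to $E=E_0+\Psi$, we have $M\cong\Ind N'$ for some $N'$. As $M$ is indecomposable and nilpotent, so is $N'$. By Proposition~\ref{prop:strings}, $N'$ is a band module. Put $N=M(L,1,n)$. For every finite line $K$, equation \eqref{eq:frob}, Proposition~\ref{prop:strings} and Corollary~\ref{cor:count} give
$$\dim\Hom(M(K),N'\oplus N'^y)=\dim\Hom(M(\wt K),M)=\dim\Hom(M(K),N\oplus N^y).$$
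By Lemma~\ref{lem:profile} we may assume that $N'$ has line $L$, after replacing it by $N'^y$ if necessary. Comparing dimensions shows that its multiplicity is $n$.
\end{proof}

\subsection{The parameter}
Let $L$ be periodic. If $L$ has no centres, put $I_\mu:=\Ind M(L,\mu,1)$ for $\mu\in k^\times$. If $L$ has centres, put $I_\mu:=\Ind M(L,\lambda,1)$ for $\mu\in k$, where $\lambda+\lambda^{-1}=\mu$. By \eqref{eq:inv} the choice of $\lambda$ does not matter.

\begin{prop}\label{prop:param}
We have $I_\mu\cong M_{\mu,1}$ for all $\mu\in k^\times$.
\end{prop}

\begin{proof}
\emph{Step 1. For $\mu\neq0$, the module $I_\mu$ is isomorphic to $M_{\mu',1}$ for some $\mu'$.}

By Proposition~\ref{prop:induced} we have $M_{\mu,1}\cong I_{f(\mu)}$ for some function $f\colon k^\times\to k$. It is injective, since the $M_{\mu,1}$ are pairwise non-isomorphic. We have
$$\Res M_{\mu,1}\cong M(L,\lambda,1)\oplus M(L,\lambda,1)^y,$$
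where $f(\mu)=\lambda$ if $L$ has no centres and $f(\mu)=\lambda+\lambda^{-1}$ otherwise. We apply Lemma~\ref{lem:regular} to this family.

If $L$ has no centres, then the determinant of $\varphi_L$ is $f(\mu)$ or $f(\mu)^2$, according as $\sigma$ has even or odd length. If $L$ has centres, then the trace of $\varphi_L$ is $f(\mu)$, by \eqref{eq:inv}. In all cases $f^2$ is regular.

Moreover $f$ has no zero. This is clear if there are no centres. Otherwise \eqref{eq:frob}, \eqref{eq:inv} and (H3) give $\dim\End(I_0)=\dim\End(I_\nu)+1$ for all $\nu\neq0$, whereas $\dim\End(M_{\mu,1})$ does not depend on $\mu$. So $f^2$ is a non-constant unit of $k[\mu,\mu^{-1}]$. Hence $f$ maps onto $k^\times$.

\emph{Step 2. A family joining $M_{\mu,1}$ to $I_\mu$.}

Let $V_{t,\mu}$ be obtained from $M_{\mu,1}$ by deforming all edges $e_v$ for which $v$ is not a centre. We claim that $V_{1,\mu}\cong I_\mu$. If there are no centres, this is \eqref{eq:swap}.

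Otherwise, let $F_1$ be defined like $F$, but with all $Y$-edges of $S$ deformed at $t=1$. Then $V_{1,\mu}\cong F_1(M(Z_\infty,\mu,1))$. By \eqref{eq:swap} we have $\Ind M(L)\cong F_1(k\Gamma)$, with $\tau$ acting as right multiplication by a generator of $C$. Hence $I_\mu\cong F_1(U)$, where $U$ is induced from the character of $C$ with value $\lambda^{\pm1}$ at $xy$.

On the two-dimensional module $U$, the operator $YX$ has trace $\lambda+\lambda^{-1}=\mu\neq0$ and determinant $0$. An eigenvector $u$ for $\mu$ gives a basis $u,Xu$ which shows that $U\cong M(Z_\infty,\mu,1)$. This proves the claim.

\emph{Step 3. Conclusion.}

For $t\neq0$, \S\ref{ssec:deform} shows that $V_{t,\mu}$ is a twist of some $V_{1,\nu}\cong I_\nu$ with $\nu\neq0$. By Step~1 we can therefore write $V_{t,\mu}\cong M_{g(t,\mu),1}$ for all $(t,\mu)\in k\times k^\times$, with $g(0,\mu)=\mu$. Now $g(t,\mu)=\det\varphi_{\wt L}(V_{t,\mu})$. By Lemma~\ref{lem:regular}, $g$ is a regular function without zeros on $k\times k^\times$. Such a function does not depend on $t$. Thus $g(1,\mu)=\mu$, as required.
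\end{proof}

\section{The vertices and the sources}\label{sec:main}

We can now prove the two main theorems.

\begin{thm}\label{thm:A}
Let $L$ be a line, let $\lambda\in k^\times$ and let $n\geq1$.
\begin{enumerate}
\item[\rm(a)] If $L$ is finite, then $\Ind M(L)\cong M(\wt L)$.
\item[\rm(b)] If $L$ is periodic without centres, then $\Ind M(L,\lambda,n)$ is isomorphic to $M(\wt L,\lambda,n)$ if $\sigma$ has even length, and to $M(\wt L,\sqrt\lambda,2n)$ if $\sigma$ has odd length.
\item[\rm(c)] If $L$ is periodic with centres and $\lambda\neq1$, then $\Ind M(L,\lambda,n)\cong M(\wt L,\lambda+\lambda^{-1},n)$.
\item[\rm(d)] If $L$ is periodic with centres, then $\Ind M(L,1,n)\cong M(L^{(n)},1,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is Proposition~\ref{prop:strings}.

Let $L$ be periodic and $\mu\in k^\times$. By Proposition~\ref{prop:induced}, $M_{\mu,n}\cong\Ind M(L,\lambda,n)$ for some $\lambda$. By Proposition~\ref{prop:param}, for all $\nu\in k^\times$ we have
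$$\dim\Hom(M_{\nu,1},M_{\mu,n})=\dim\Hom(I_\nu,\Ind M(L,\lambda,n)).$$
By (H3), the left-hand side is constant in $\nu$ except for a larger value at $\nu=\mu$. Evaluate the right-hand side by \eqref{eq:frob} and (H3). If $L$ has no centres, it is constant except at $\nu=\lambda$. If $L$ has centres, it is constant except at $\nu=\lambda+\lambda^{-1}$. Hence $\mu=\lambda$, respectively $\mu=\lambda+\lambda^{-1}$. As $\mu$ is arbitrary, (b) and (c) follow from \eqref{eq:cand} and \eqref{eq:inv}.

Finally, Proposition~\ref{prop:induced} gives $M(L^{(n)},1,1)\cong\Ind M(L,\lambda,n)$ for some $\lambda$. The lines $L^{(n)}$ and $\wt L$ are not isomorphic, because the edges at the centres all point the same way in $\wt L$ but not in $L^{(n)}$. So (c) forces $\lambda=1$.
\end{proof}

Call a line \emph{$Y$-ordered} if it is a double of some line $L$. This can be tested directly. Every node must lie on a $Y$-edge. Contracting these edges, and labelling the remaining ones alternately, gives $L$ up to the interchange of labels. One then checks the orientation of each $e_v$.

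Let $M$ be a string or band module whose line $L'$ is $Y$-ordered, with contraction $L$. We define $\partial_YM$ in the following cases, and in no others.
\begin{itemize}
\item[(1)] If $M=M(L')$, then $\partial_YM:=M(L)$.
\item[(2)] Let $M=M(L',\mu,n)$, where $L$ has no centres. If a shortest period of $L'$ contains an even number of $Y$-edges, then $\partial_YM:=M(L,\mu,n)$. If this number is odd and $n$ is even, then $\partial_YM:=M(L,\mu^2,n/2)$.
\item[(3)] Let $M=M(L',\mu,n)$, where $L$ has centres and all their edges point to the right, after a reflection if necessary. Then $\partial_YM:=M(L,\lambda,n)$, where $\lambda+\lambda^{-1}=\mu$.
\item[(4)] If $L$ has centres and $M=M(L^{(n)},1,1)$, then $\partial_YM:=M(L,1,n)$.
\end{itemize}
The module $\partial_XM$ is defined in the same way with the two labels interchanged.

\begin{thm}\label{thm:B}
Let $M$ be an indecomposable $kD$-module.
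\begin{enumerate}
\item[\rm(a)] Assume that $M\cong R_n$, and write $n=2^am$ with $m$ odd. Then $\langle(xy)^{2^a}\rangle$ is a vertex of $M$, and the Jordan block of size $m$ is a source.
\item[\rm(b)] Otherwise, apply $\partial_Y$ or $\partial_X$ repeatedly to $M$ until neither is defined. Suppose that this takes $j$ steps and ends with the module $V$. The steps determine a chain of subgroups $\Gamma=\Gamma_0>\dots>\Gamma_j$, where $\Gamma_{i+1}=(\Gamma_i)_x$ for a step $\partial_Y$ and $\Gamma_{i+1}=(\Gamma_i)_y$ for a step $\partial_X$. Then the image $Q$ of $\Gamma_j$ in $D$ is a vertex of $M$, and $V$ is a source.

The index of $Q$ in $D$ is $2^j$. If $j>0$, then $Q$ is conjugate to $\langle x,(xy)^{2^j}\rangle$ if the first step is $\partial_Y$, and to $\langle y,(xy)^{2^j}\rangle$ if it is $\partial_X$.
\end{enumerate}
In particular, $M$ has vertex $D$ if and only if it is not one of the $R_n$ and neither $\partial_YM$ nor $\partial_XM$ is defined.
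\end{thm}

\begin{proof}
(a) The module $R_n$ is induced from $J_n$. In turn, $J_n$ is induced from the Jordan block of size $m$ for $\langle(xy)^{2^a}\rangle$. That module has odd dimension, so its vertex is the whole group.

(b) By Theorem~\ref{thm:A}, an indecomposable nilpotent module $N$ is induced from $\Gamma_x$ if and only if $\partial_YN$ is defined, and then $N\cong\Ind\partial_YN$. The corresponding statement holds for $\Gamma_y$ and $\partial_X$. The indecomposable nilpotent modules induced from $C$ are the $R_n$.

It follows that $M\cong\Ind_{\Gamma_j}^\Gamma V$. The kernel of $\Gamma\to D$ acts trivially on $M$. So it lies in $\Gamma_j$ and acts trivially on $V$. Hence $|D:Q|=2^j$ and $M\cong\Ind_Q^DV$.

The module $V$ is not one of the $R_n$, as otherwise $M$ would be induced from $C$. So $V$ is not induced from any subgroup of index $2$ of $\Gamma_j$. By Green's theorem, $V$ has vertex $Q$, and $(Q,V)$ is a vertex and source of $M$.

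Finally, $\Gamma_j$ is generated by $(xy)^{2^j}$ and any of its reflections. All reflections in $\Gamma_x$ are $\Gamma$-conjugate to $x$, and all those in $\Gamma_y$ to $y$. This gives the last assertion of (b).
\end{proof}

\begin{exa}
Write a finite line as the sequence of its signs from left to right, and let $|D|=16$. The line $(-,+)$ gives the regular module of a Klein four group modulo its socle. Doubling twice yields
$$(-,-,+,+,+)\qquad\text{and}\qquad(-,-,-,-,+,+,+,+,+,+,+).$$
So the $12$-dimensional string module with the last sequence and first label $Y$ has a Klein four vertex and a $3$-dimensional source. Reversing its fifth edge gives a line which is neither $Y$-ordered nor $X$-ordered, and hence a module with vertex $D$.
\end{exa}

We close with the consequences for blocks. Let $\bB$ be a nilpotent block with defect group $D$ and source idempotent $i$. By Puig's theorem \cite{Pu}, its source algebra is $\End_k(W)\otimes kD$ for an indecomposable endo-permutation $kD$-module $W$ with vertex $D$. The $\bB$-modules $M$ correspond bijectively to the $kD$-modules $U$ through $iM\cong W\otimes U$. For $Q\leq D$ we write $\Capp\Res^D_Q(W^*)$ for the indecomposable summand of $\Res^D_Q(W^*)$ with vertex $Q$. It is unique up to isomorphism and has odd dimension.

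\begin{cor}\label{cor:blocks}
Let $\bB$ be a block of a finite group $G$ with defect group $D$, and let $M$ be an indecomposable $\bB$-module.
\begin{enumerate}
\item[\rm(a)] Apply Theorem~\ref{thm:B} to the indecomposable summands of $\Res^G_DM$. Any pair $(Q,V)$ so obtained with $|Q|$ maximal is a vertex and source of $M$.
\item[\rm(b)] Assume that $\bB$ is nilpotent. Let $M$ correspond to $U$, and let $(Q,V)$ be the pair attached to $U$ by Theorem~\ref{thm:B}. Then $Q$ is a vertex of $M$, and a source of $M$ is a summand of $\Res^D_Q(W)\otimes V$ with vertex $Q$.
\item[\rm(c)] In {\rm(b)}, $M$ has trivial source if and only if $V\cong\Capp\Res^D_Q(W^*)$. In this case, if $Q\leq\langle xy\rangle$, then $U\cong R_n$ with $n=|\langle xy\rangle:Q|\cdot\dim V$. Otherwise $V$ is a string module, and $U$ is obtained from it by doubling $\log_2|D:Q|$ times.
\end{enumerate}
\end{cor}

\begin{proof}
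(a) The module $M$ is a summand of $\Ind_D^G\Res^G_DM$. So some summand of $\Res^G_DM$ has a vertex at least as large as that of $M$. By the Mackey formula no summand has a larger vertex, and in case of equality its vertex and source are $G$-conjugate to those of $M$.

(b) The module $M$ is a summand of $\Ind_D^G(W\otimes U)\cong\Ind_Q^G(\Res^D_Q(W)\otimes V)$. Since $\dim W$ is odd, $U$ is a summand of $W^*\otimes iM$, and hence of $W^*\otimes\Res^G_DM$. So the vertices of $M$ cannot be smaller than $Q$, and (b) follows.

(c) If $V\cong\Capp\Res^D_Q(W^*)$, then all summands of $\Res^D_Q(W)\otimes V$ with vertex $Q$ are trivial. Conversely, suppose that $M$ has trivial source. Then $\Res^G_DM$ is a permutation module with stabilisers of order at most $|Q|$. So $U$ is a summand of $\Ind_R^D\Res^D_R(W^*)$ for some $R$ with $|R|\leq|Q|$. This forces $R$ to be conjugate to $Q$, and $V\cong\Capp\Res^D_Q(W^*)$.

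Band modules have even dimension, so the description of $U$ follows from Theorems~\ref{thm:A}(a) and~\ref{thm:B}(a).
\end{proof}

\begin{rem}
Let $\bB$ be an arbitrary block with defect group $D$. Suppose that the vertex $Q$ of $M$ is neither trivial nor a Klein four group. Then $Q$ has a unique central involution $z$, and $N_G(Q)\leq C_G(z)$. The blocks of $C_G(z)$ which induce to $\bB$ are nilpotent, as follows from the fusion in dihedral blocks described in \cite{Br}. So the Green correspondent of $M$ in $C_G(z)$ lies in a nilpotent block, and parts (b) and (c) of Corollary~\ref{cor:blocks} apply to it.
\end{rem}

\end{document}
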